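\documentclass{amsart}

\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Miller's local extrema]
      {A simpler proof of Miller's theorem \\ on local extrema for the Sendov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polynomial $P$ of degree $n$ whose roots lie in the closed unit
disk, let $d(P)$ be the greatest distance from a root of $P$ to the set
of its critical points.  Sendov's conjecture, now a theorem, is the
bound $d(P)\le1$.

Miller discovered that in degrees $8$, $9$, $12$, $13$, $14$, $15$,
$19$, $20$ and $26$ the function $d$ has a local maximum at a polynomial
with a root inside the disk and a critical point of order $n-3$.

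We give a simpler proof of this.  After a change of variable the
candidates form a one-parameter family, and local extremality can be
read off from three roots and a $3\times3$ matrix.  What remains is a
short table of values of explicit functions, for which we supply error
bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Sendov's conjecture of 1958 says that when the roots of a complex
polynomial lie in the closed unit disk, each of them is at distance at
most $1$ from a critical point.  Its earlier history is surveyed in
\cite[Section~7.3]{RS}.  It was proved in 2026 by Mazur \cite{Mazur},
whose argument has been simplified by Tao \cite{Tao} and by
Borrego-Morell \cite{BM}, among others.  We make no use of these
results.

Write $S(n)$ for the set of polynomials of degree $n$ having no root
outside the closed unit disk, and put
\[
   d(P)=\max_{P(z)=0}\ \min_{P'(\zeta)=0}|z-\zeta|.
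\]
Call $P\in S(n)$ \emph{locally extremal} if $d(\tilde P)\le d(P)$ for
every $\tilde P\in S(n)$ whose roots, suitably paired with those of $P$,
are sufficiently close to them.

The polynomials $z^n-e^{i\theta}$ are locally extremal, by results of
V\^aj\^aitu and Zaharescu \cite{VZ} and of Miller \cite{Miller93}.
Whether there are any others matters for variational approaches to the
conjecture, as Borcea explains in \cite{Borcea}.  Miller \cite{Miller}
settled this question with
\begin{theorem}\label{theorem1}
If $n\in\{8,9,12,13,14,15,19,20,26\}$, then there are real numbers
$a$, $b$, $c$ and $\beta$, with $0<\beta<1$, for which
\[
   P(z)=\int_\beta^z (w-a)^{n-3}(w^2+bw+c)\,dw
\]
belongs to $S(n)$ and is locally extremal.
\end{theorem}

Miller derives eight sufficient conditions from linear and quadratic
expansions of the roots as functions of the critical points.  He then
solves six or seven nonlinear equations numerically, and tests the
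conditions by computer.  The tests involve all $n$ roots, a positive
dependence among eight or nine linear forms in seven variables, and the
singular values of their matrix.

The proof below is simpler in three ways.  First, a single
linearization in the coefficients replaces the two expansions.  Second,
only three roots are ever computed: Descartes' rule of signs puts the
others in the disk, and the bisector theorem puts them near critical
points.  Third, one $3\times3$ matrix supplies both the positive
dependence and the existence of an exact solution near the numerical
one.  A finite numerical check remains, and its data are printed in
section~\ref{section6}.

The polynomials are Miller's.  So are the choice of the roots that lie on
the circle and the idea of adding the constraints with positive weights,
and our starting values are converted from his.  The description of a
splitting multiple root in Proposition~\ref{prop5} is of the kind used
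by Burke and Overton \cite{BO} for stable polynomials.
Lemma~\ref{lemma4} is a strict form of the classical bisector theorem
that accompanies the Grace--Heawood theorem \cite[Section~4.3]{RS}, and
we prove it by the standard device of factoring $\sinh$.

Section~\ref{section2} introduces the family and four properties, which
sections~\ref{section3} and~\ref{section4} show to be sufficient.
Section~\ref{section5} passes from approximate to exact data, and
section~\ref{section6} gives the data for the nine degrees.

\section{Properties}\label{section2}

For $n\ge5$ and $0<s<4$, let $q(u)=u^2-su+s$ and
\[
   p(u)=n\int_1^u w^{n-3}q(w)\,dw=u^{n-2}Q(u)-K,
\]
where
\[
   Q(u)=u^2-\frac{ns}{n-1}\,u+\frac{ns}{n-2},\qquad
   K=Q(1)=1+\frac{ns}{(n-1)(n-2)}.
\]
Let $\zeta$ be the root of $q$ with $\Im\zeta>0$, so that
$|\zeta|^2=2\Re\zeta=s$.  The critical points $0$, $\zeta$, $\bar\zeta$
of $p$ are all at distance $1$ from its root $1$.

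The role of the unit circle will be played by a circle
$\Gamma=\{|u-m|=R\}$ with $0<m<1<R$.  We ask first for the following.
\begin{enumerate}[\bf A:]
\item $p$ has distinct roots $u_k=m+Rz_k$ ($k=1,2,3$) on $\Gamma$, with
   $\Im u_1>0$, $\Im u_2>0$ and $\Im u_3\ge0$.  If $n$ is even, then
   $u_3=m-R$.
\item $2s^{n/2}<(n-2)K$, and with arguments taken in $[0,\pi]$,
   \[
      (n-2)\,|\arg u_2-\arg u_1|\le2\pi,\qquad (n-2)(\pi-\arg u_3)\le\pi.
   \]
\end{enumerate}
By Lemma~\ref{lemma3} below the roots of $p$ are then simple, so the
functions
\[
   W=\frac{u(u-1)}{q(u)},\qquad
   U=\frac{(u+n-1)W}{(n-1)(n-2)K},\qquad
   T=(u-\omega)W,\quad\text{where }\omega=\frac{(n+1)s}{2n-4+s},
\]
are finite at each $u_k$.  Differentiating the identity
\[
   p(u)/K=u^n-1-(1-1/K)\,u^{n-2}(u-1)(u+n-1)
\]
shows that, as $s$ varies, a simple root of $p$ moves with velocity
$du/ds=U(u)$.  Let $J$ be the $3\times3$ matrix with rows
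$(1,\xi_k,v_k)$, where
\[
   \xi_k=\Re z_k,\qquad v_k=\Re[U(u_k)\bar z_k].
\]
\begin{enumerate}[\bf A:]
\setcounter{enumi}{2}
\item $J$ is invertible, and the entries $\lambda_1,\lambda_2,\lambda_3$
   of the first row of $J^{-1}$ are positive.
\end{enumerate}
For a function $V$ put
$\Lambda(V)=R^{-1}\sum_{k=1}^3\lambda_k\Re[V(u_k)\bar z_k]$.  Since
$(\lambda_1,\lambda_2,\lambda_3)J=(1,0,0)$, we have
\begin{equation}\label{2.1}
   \Lambda(1)=\Lambda(U)=0,\qquad \Lambda(u)=1.
\end{equation}
The last property concerns the numbers
\[
   \mu=\frac{2\Lambda(uW)}{n-1},\qquad
   \nu=\frac{2(1-\mu)}{n-3}-\frac\mu2-\Lambda(1/u),\qquad
   \tau_k=\frac{\Im[T(u_k)\bar z_k]}{\Im u_k}\quad(k=1,2).
\]
\begin{enumerate}[\bf A:]
\setcounter{enumi}{3}
\item $0<\mu<1$, $\nu>0$ and $\tau_1\ne\tau_2$.
\end{enumerate}

\section{Preliminary calculations}\label{section3}

The polynomial $P(z)=p(m+Rz)/(nR^n)$ has the form required in
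Theorem~\ref{theorem1}, with $\beta=(1-m)/R$ and $a=-m/R$.  Our aim is
therefore
\begin{theorem}\label{theorem2}
If properties A--D hold, then $P$ belongs to $S(n)$ and is locally
extremal.
\end{theorem}

We locate the roots that have not been computed with
\begin{lemma}\label{lemma3}
If properties A and B hold, then the roots of $p$ are simple and lie on
or inside $\Gamma$.
\end{lemma}
\begin{proof}
Let $F=u^{n-2}Q$, let $L$ be the lemniscate $|F|=K$, and put
$M=2s^{n/2}/(n-2)<K$.  We have $F(0)=0$ and
\[
   |F(\zeta)|=s^{n/2}\left|\frac2{n-2}-\frac\zeta{n-1}\right|\le M,
\]
so every critical value of $F$ has modulus less than $K$.  Hence $p$ has
simple roots, and $L$ is an analytic Jordan curve around $0$ along which
$\arg F$ increases by $2\pi n$.  The upper half of $L$ runs from $1$ to
a point of the negative axis.  Along it $\arg F$ increases from $0$ to
$n\pi$, and the roots of $p$ occur at the multiples of $2\pi$.

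If $u$ is not real and $Q(u)\ge0$, then $Q(u)=ns/(n-2)-|u|^2$, and
maximizing over $|u|$ gives $|F(u)|\le M$.  So $\arg Q$ stays in
$(0,2\pi)$ on the open upper half of $L$.  Since
$\arg F=(n-2)\arg u+\arg Q$, property B shows that $\arg F$ changes by
less than $4\pi$ between $u_1$ and $u_2$, and by less than $3\pi$ from
$u_3$ to the end of the upper half.  Thus $u_1$ and $u_2$ are
consecutive roots, and $u_3$ is the last one.  (For even $n$, it is the
endpoint itself.)

On $\Gamma$, the positive quantity $t=|u|^2$ is a nonconstant affine
function of $\Re u$, and $|Q|^2$ is a quadratic polynomial in $t$.  So
$|F|^2-K^2=t^{n-2}|Q|^2-K^2$ is a polynomial in $t$ with at most four
terms.  By Descartes' rule it has at most three positive roots, counted
with multiplicity.  The upper half of $L$ therefore meets $\Gamma$ only
at $u_1$, $u_2$ and $u_3$, and crosses it at $u_1$ and $u_2$.  As it
starts inside $\Gamma$, it can be outside only between $u_1$ and $u_2$
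or after $u_3$, where there are no roots.  The lower half follows by
symmetry.
\end{proof}

The distances from these roots to the critical points are controlled by
\begin{lemma}\label{lemma4}
Let $f$ be a nonconstant polynomial with $f(x)=f(y)$, where $x\ne y$.
Unless all critical points of $f$ lie on the perpendicular bisector of
$[x,y]$, one of them is strictly closer to $x$ than to $y$.
\end{lemma}
\begin{proof}
We may take $x=-1$ and $y=1$.  If the lemma fails, then the roots of
$g=f'$ lie in $\Re z\ge0$ and their real parts have a positive sum.
Hence $\Re[g'(z)/g(z)]<0$ whenever $\Re z\le0$ and $g(z)\ne0$.  For real
$t\ne0$, it follows that $g+itg'$ has the same two properties, and that
its roots on the imaginary axis are those of $g$ with multiplicities
lowered by one.  After $\deg g$ such steps all roots lie in some
half-plane $\Re z\ge\eta>0$, and by the same argument further steps keep
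them there.  But with $D=d/dz$ we have
\[
   f(z+1)-f(z-1)=2\,\frac{\sinh D}{D}\,g(z)
   =2\prod_{k=1}^\infty\Bigl(1+\frac{iD}{k\pi}\Bigr)
                       \Bigl(1-\frac{iD}{k\pi}\Bigr)g(z).
\]
By Hurwitz's theorem the left side does not vanish at $0$, contrary to
hypothesis.
\end{proof}

Lemma~\ref{lemma3} gives $P\in S(n)$.  The points $0$, $\zeta$,
$\bar\zeta$ are not collinear, so by Lemma~\ref{lemma4} (with $y=1$)
every root of $p$ other than $1$ is at distance less than $1$ from a
critical point.  Thus $d(P)=1/R$, and this value is attained only at the
root $\beta$.

\section{Proof of Theorem~\ref{theorem2}}\label{section4}

Suppose that there are $P_j\in S(n)$ with $d(P_j)>1/R$ whose roots tend
to those of $P$.  For large $j$, the value $d(P_j)$ is attained at the
root $\beta_j$ near $\beta$, and after a small rotation we may assume
that $\beta_j$ is real.  Put $m_j=1-R\beta_j$, substitute $u=m_j+Rz$,
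and multiply by a constant.  This gives polynomials $p_j\to p$ with
$p_j(1)=0$ and $p_j(0)=p(0)$, whose roots lie in $|u-m_j|\le R$ and
whose critical points lie in $|u-1|>1$.

In particular $p_j\ne p$.  Let
$\epsilon=\epsilon_j=\|p_j-p\|+|m_j-m|$, using any norm on the
coefficients.  Along a subsequence,
\[
   (p_j-p)/\epsilon\to\phi,\qquad (m_j-m)/\epsilon\to\dot m,\qquad
   (\phi,\dot m)\ne(0,0).
\]
By the \emph{rate} of a quantity we mean the limit of its change divided
by $\epsilon$.  A root $u$ of $p$ has rate $V(u)$, where $V=-\phi/p'$.
We will reach a contradiction by showing that $V$ and $\dot m$ vanish.
The form of $V$ is given by
\begin{proposition}\label{prop5}
There are complex numbers $\kappa$, $\alpha$, $\gamma$ and a real number
$C\ge0$ such that
\[
   V=\kappa(u-1)+(\alpha u+\gamma)W+C\,\frac{u-1}u.
\]
\end{proposition}
\begin{proof}
Let $\delta=x+iy$ run over the $n-3$ critical points of $p_j$ near $0$,
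and put $t=\sum|\delta|^2$.  The sums $\sum\delta$ and $\sum\delta^2$
are analytic functions of the coefficients of $p_j$, so both are
$O(\epsilon)$.  From $|1-\delta|>1$ we get $x<t/2$, and since
$\sum x=O(\epsilon)$, each $x$ is $O(\epsilon+t)$.  Then
$t=2\sum x^2-\Re\sum\delta^2=O(\epsilon+t^2)$, and $t\to0$, so
$t=O(\epsilon)$.  The elementary symmetric functions of the $\delta$
therefore satisfy
\[
   e_2=\tfrac12\Bigl(\sum\delta\Bigr)^2-\tfrac12\sum\delta^2
      =\tfrac12\sum y^2+o(\epsilon),\qquad
   e_k=o(\epsilon)\quad(k\ge3).
\]
Now $p_j'$ is $\prod(u-\delta)$ times a quadratic tending to $nq$, and
$q(0)>0$.  So $\phi'$ has no terms of degree less than $n-5$, and its
coefficient of $u^{n-5}$ is nonnegative.  As $\phi(0)=\phi(1)=0$, we
have $\phi=-nu^{n-4}(u-1)H$ with $\deg H\le3$ and $H(0)\ge0$.  Write
$H=\kappa uq+(\alpha u+\gamma)u^2+Cq$.
\end{proof}

Let $\ell_+$ and $\ell_-$ be the rates of $\log|1-\zeta|$ and
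$\log|1-\bar\zeta|$, and let $\ell_0$ be the rate of the mean of the
numbers $\log|1-\delta|$.  All three are nonnegative, and we evaluate
them with
\begin{proposition}\label{prop6}
We have $\ell_0=\Re\kappa-2C/(n-3)$ and
\[
   \ell_\pm=\Re\kappa+\frac{\Re[(n-1)\alpha-\gamma]+C}2
      \pm\frac{2n-4+s}{4\Im\zeta}\,\Im[\gamma+\omega\alpha].
\]
\end{proposition}
\begin{proof}
The rate of $\zeta$ is $-\phi'(\zeta)/p''(\zeta)$, so that of
$\log(1-\zeta)$ is
\[
   \kappa+\frac C\zeta+
   \frac{n\alpha\zeta^2+(n-1)(\gamma-\alpha)\zeta-(n-2)\gamma}
        {(\zeta-1)(\zeta-\bar\zeta)}.
\]
Dividing $\zeta^2$, $\zeta$ and $1$ by $\zeta-1$ gives $s$, $\bar\zeta$
and $\bar\zeta-1$.  Taking real parts now yields $\ell_+$, and
exchanging $\zeta$ with $\bar\zeta$ yields $\ell_-$.  The product of the
distances from $1$ to all critical points is $|p_j'(1)|$ divided by the
modulus of the leading coefficient of $p_j'$.  Hence
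\[
   (n-3)\ell_0+\ell_++\ell_-
      =\Re[\,n(\kappa+\alpha)-(\kappa+\alpha+\gamma+C)\,],
\]
which gives $\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
The roots of $p_j$ lie in $|u-m_j|\le R$, so
\begin{equation}\label{4.1}
   \Re\bigl[(V(u)-\dot m)(\bar u-m)\bigr]\le0
   \quad\text{for $u=u_k$ and $u=\bar u_k$.}
\end{equation}
Averaging over $u_k$ and $\bar u_k$ replaces $\kappa$, $\alpha$,
$\gamma$ by their real parts.  Add the three averages with weights
$\lambda_k/R^2$.  By \eqref{2.1} we have
$\Lambda(W)=-\Lambda(uW)/(n-1)=-\mu/2$, and so
\[
   0\ge\Re\kappa+\frac\mu2\Re[(n-1)\alpha-\gamma]-C\Lambda(1/u)
    =\mu\,\frac{\ell_++\ell_-}2+(1-\mu)\ell_0+\nu C.
\]
Properties C and D now force $\ell_\pm=\ell_0=C=0$, with equality
throughout \eqref{4.1}.  By Proposition~\ref{prop6} we get
$\Re\kappa=0$ and $\gamma=(n-1)\Re\alpha-i\omega\Im\alpha$, so that
\[
   V=AU+i\bigl((u-1)\Im\kappa+T\Im\alpha\bigr),\qquad
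   A=(n-1)(n-2)K\Re\alpha.
\]
The sum and the difference of the equalities \eqref{4.1} at $u_k$ and
$\bar u_k$ give
\[
   Av_k=\dot m\,\xi_k\quad(k=1,2,3),\qquad
   \beta\Im\kappa+\tau_k\Im\alpha=0\quad(k=1,2).
\]
Since $J$ is invertible, $A=\dot m=0$.  Since $\tau_1\ne\tau_2$, also
$\Im\kappa=\Im\alpha=0$.  Thus $(\phi,\dot m)=(0,0)$, a contradiction.
\end{proof}

\section{Calculations}\label{section5}

Property A involves equations, so we must pass from an approximate
solution to an exact one.  Let $8\le n\le26$, and take real numbers
$\hat s\in(0.6,1.4)$, $\hat m$ and $\hat R>1.04$.  Take points
$\hat u_1,\hat u_2,\hat u_3$ on the circle $|u-\hat m|=\hat R$, with
$\hat u_3$ real if $n$ is even.  A hat on any other quantity of
section~\ref{section2} means that it is evaluated at these data.  Put
$h=2.5\cdot10^{-6}$.

\begin{proposition}\label{prop7}
Suppose that for $s=\hat s$ and each $u=\hat u_k$ we have
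\begin{equation}\label{5.1}
\begin{gathered}
   |p(u)/p'(u)|<10^{-7},\qquad 0.85<|u|<1.25,\qquad 0.9<|u-1|<2,\\
   |q(u)|>0.19,\qquad |U(u)|<0.7,\qquad |uW(u)|<0.75(n-1).
\end{gathered}
\end{equation}
Suppose also that $\Im\hat u_1,\Im\hat u_2>0.9$, that $|\det\hat J|>0.2$,
and that each $\hat\lambda_k>0$.  Then there are $s,m,R,u_k$ within $h$
of $\hat s,\hat m,\hat R,\hat u_k$ such that the $u_k$ are roots of $p$
on $\Gamma$, with $u_3$ real if $n$ is even.  Moreover $J$ is
invertible, and $\lambda_k,\mu,\nu,\tau_k$ are within $0.006$ of their
approximations.
\end{proposition}
\begin{proof}
Let $s,m,R,u$ vary within $h$ of $\hat s,\hat m,\hat R,\hat u_k$, and
put $z=(u-m)/|u-m|$.  Then $z$ changes by less than $2h$.  Also $q(u)$
changes by less than $6h$, so its relative change is less than $32h$.
In each of
\[
   U\bar z,\qquad uW\bar z/R,\qquad \bar z/(uR),\qquad
   T\bar z/\Im u\quad(k\le2),
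\]
the relative changes of the factors other than $q$ total less than
$7.9h$.  So each of these has a relative change below $40h=10^{-4}$.
Similarly, that of $p'(u)$ is below $10^{-3}$.

By Rouch\'e's theorem, for $s=\hat s$ the polynomial $p$ has exactly one
root within $1.1\cdot10^{-7}$ of $\hat u_k$, and this root is real if
$\hat u_k$ is.  As $s$ varies it moves with speed $|U|<0.8$, so for
$|s-\hat s|\le h$ it continues as a root $u_k(s)$ within $h$ of
$\hat u_k$.

Consider the map
\[
   G(X)=\bigl(|u_k(s)-m|-R\bigr)_{k=1,2,3},\qquad X=(-R,-m,s),
\]
on the cube of half-width $h$ about $\hat X$.  Its Jacobian is the matrix
$J$ formed at the points $u_k(s)$.  In the maximum norm and its operator
norm, we have shown that
\[
   \|G(\hat X)\|\le1.1\cdot10^{-7},\qquad \|J-\hat J\|\le10^{-4}.
\]
The first row of $\hat J^{-1}$ is positive with sum $1$.  The entries of
each other row are the three differences of the $\hat\xi_k$, or of the
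$\hat v_k$, divided by $\det\hat J$.  Hence
$\|\hat J^{-1}\|\le4/0.2=20$.  The map $X\mapsto X-\hat J^{-1}G(X)$ thus
has Lipschitz constant at most $0.002$ and moves $\hat X$ by at most
$2.2\cdot10^{-6}$.  It is a contraction of the cube into itself, and at
its fixed point $G=0$.

There $\|J^{-1}\|<21$, and the identity
$\lambda-\hat\lambda=\hat\lambda(\hat J-J)J^{-1}$ between row vectors
gives $\sum|\lambda_k-\hat\lambda_k|<0.0021$.  With \eqref{5.1} and the
relative bounds above, this shows that $\mu$ changes by less than
$0.0034$ and $\Lambda(1/u)$ by less than $0.0026$.  So $\nu$ changes by
less than $0.0026+0.9\cdot0.0034<0.006$.  Finally $|T|<30$ at
$\hat u_1$ and $\hat u_2$, so each $\tau_k$ changes by less than $0.004$.
\end{proof}

\section{Proof of Theorem~\ref{theorem1}}\label{section6}

Take the following decimals as exact, and put
$\hat u_k=\hat m+\hat R\bigl(\hat\xi_k+i(1-\hat\xi_k^2)^{1/2}\bigr)$.

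\begin{center}\footnotesize\setlength{\tabcolsep}{4pt}
\medskip
\begin{tabular}{r|rrr|rrr}
$n$ & $\hat s$ & $\hat m$ & $\hat R$ & $\hat\xi_1$ & $\hat\xi_2$ & $\hat\xi_3$\\ \hline
 8 & 1.01666141 & 0.21824485 & 1.07224034 & 0.51306486 & 0.05431608 & $-1$\\
 9 & 1.32604362 & 0.23187840 & 1.07494650 & 0.51892270 & 0.30010694 & $-0.94895574$\\
12 & 0.66969658 & 0.12090955 & 1.04608549 & 0.41093162 & $-0.01592060$ & $-1$\\
13 & 0.83050899 & 0.13088270 & 1.05025149 & 0.46489819 & 0.11199642 & $-0.97355593$\\
14 & 1.00344229 & 0.13787745 & 1.05676813 & 0.50361228 & 0.23125634 & $-1$\\
15 & 1.19046952 & 0.14897029 & 1.06381804 & 0.51805839 & 0.34673873 & $-0.98096155$\\
19 & 0.86914133 & 0.09610550 & 1.04082164 & 0.47244695 & 0.23287381 & $-0.98742626$\\
20 & 0.99748692 & 0.10286121 & 1.04678792 & 0.49997462 & 0.30549942 & $-1$\\
26 & 0.99468609 & 0.08290591 & 1.04005846 & 0.49826415 & 0.34660585 & $-1$
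\end{tabular}
\medskip
\end{center}

Substitution verifies \eqref{5.1}, in which only the first inequality
calls for high precision.  (The least value of $|q|$ is about $0.192$,
for $n=15$, and the greatest value of $|U|$ is about $0.62$, for $n=9$.)
It also shows that $\Im\hat u_1,\Im\hat u_2>0.9$, that
$\Im\hat u_3>0.16$ for odd $n$, and that
\begin{equation}\label{6.1}
\begin{gathered}
   2\hat s^{\,n/2}<0.85\,(n-2)\hat K,\\
   (n-2)\,|\arg\hat u_2-\arg\hat u_1|<1.4\pi,\qquad
   (n-2)(\pi-\arg\hat u_3)<0.96\pi.
\end{gathered}
\end{equation}
The formulas of section~\ref{section2} give the values below, each in
error by less than one unit in its last place.

\begin{center}\footnotesize\setlength{\tabcolsep}{4pt}
\medskip
\begin{tabular}{r|rrr|r|rrr|rrr}
$n$ & $\hat v_1$ & $\hat v_2$ & $\hat v_3$ & $|\det\hat J|$ &
$\hat\lambda_1$ & $\hat\lambda_2$ & $\hat\lambda_3$ &
$\hat\mu$ & $\hat\nu$ & $\hat\tau_1-\hat\tau_2$\\ \hline
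 8 & 0.366 & $-0.148$ & $-0.074$ & 0.575 & 0.264 & 0.569 & 0.166 & 0.413 & 0.372 & 2.90\\
 9 & 0.568 & $-0.360$ & $-0.054$ & 1.226 & 0.292 & 0.417 & 0.291 & 0.357 & 0.101 & 6.64\\
12 & 0.217 & $-0.020$ & $-0.071$ & 0.211 & 0.087 & 0.891 & 0.022 & 0.361 & 0.791 & 1.85\\
13 & 0.240 & $-0.028$ & $-0.057$ & 0.281 & 0.119 & 0.740 & 0.142 & 0.347 & 0.494 & 2.56\\
14 & 0.281 & $-0.056$ & $-0.045$ & 0.418 & 0.158 & 0.619 & 0.223 & 0.342 & 0.215 & 3.79\\
15 & 0.394 & $-0.160$ & $-0.037$ & 0.757 & 0.224 & 0.485 & 0.290 & 0.335 & 0.012 & 7.08\\
19 & 0.202 & $0.004$  & $-0.038$ & 0.231 & 0.022 & 0.783 & 0.195 & 0.298 & 0.359 & 3.03\\
20 & 0.245 & $-0.019$ & $-0.032$ & 0.342 & 0.084 & 0.669 & 0.247 & 0.313 & 0.153 & 4.50\\
26 & 0.223 & $0.001$  & $-0.025$ & 0.296 & 0.027 & 0.712 & 0.260 & 0.297 & 0.116 & 5.11
\end{tabular}
\medskip
\end{center}

Proposition~\ref{prop7} therefore applies in every row, and yields exact
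data with $0<m<1<R$ and property A.  Property B follows from
\eqref{6.1}, since the data move by at most $h$.  Properties C and D
follow from the second table, since errors of $0.006$ affect none of
their inequalities.  By Theorem~\ref{theorem2}, the resulting polynomial
$P$ lies in $S(n)$ and is locally extremal, which proves
Theorem~\ref{theorem1}.\qed

\end{document}
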